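\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\gridsearch}{\ensuremath{\mathtt{GridSearch}(P)}}

\begin{document}

\title{Computing the covering radius of a polytope by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the computation of the covering radius of a rational polytope.
For an $n$-dimensional polytope with $m$ facets and integer coefficients bounded by~$\Delta$, Cslovjecsek, Malikiosis, Nasz\'odi \& Schymura (2022) solved this problem in time $\cO((\Delta n)^{2n^2(n+2)}\cdot m^{n+2})$.
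We give a short proof of their theorem, whose key step is to round down $m$ numbers.
It produces an explicit formula for the covering radius, which can be evaluated term by term with only $\cO((\Delta n)^{(n+1)(2n+1)}\cdot m)$ arithmetic operations.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\R^n$ be a compact convex set with the origin in its interior.
Its \emph{covering radius} with respect to the lattice $\Z^n$ is
\[
\mu(K)=\min\{t\geq 0 : tK+\Z^n=\R^n\}.
\]
One may picture a copy of $K$ growing at unit speed around each lattice point, and $\mu(K)$ is then the moment at which the last gap closes.

Several problems in Number Theory ask for the exact value of this parameter on a rational polytope.
Kannan~\cite{kannan1992} expressed the Frobenius number through the covering radius of a simplex, and Henze \& Malikiosis~\cite{henzemalikiosis} related the Lonely Runner Problem to covering radii of zonotopes.
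Computations based on the latter connection have confirmed the Shifted Lonely Runner Conjecture for three and four moving runners~\cite{cmns,acs}, and have recently refuted it for five~\cite{bcs}.

The first general algorithm is due to Kannan~\cite{kannan1992}.
It is polynomial in each fixed dimension, but its dependence on the dimension is doubly exponential.
The main theorem of Cslovjecsek, Malikiosis, Nasz\'odi \& Schymura~\cite{cmns} removes one exponentiation: if $P\subseteq\R^n$ has $m$ facets and integer coefficients bounded by $\Delta$, then $\mu(P)$ can be found in time $\cO((\Delta n)^{2n^2(n+2)}\cdot m^{n+2})$.

Our aim is to give a simpler proof of this theorem.
Writing $[k]=\{1,\ldots,k\}$, we obtain it in the following stronger form (see Proposition~\ref{prop:formula} and Theorem~\ref{thm:main}):

\begin{theorem*}
Let $P=\{x\in\R^n : a_i^\intercal x\leq b_i,\ i\in[m]\}$ be a polytope, where the $a_i\in\Z^n$ and $b_i\in\Z_{>0}$ have entries of absolute value at most $\Delta$, and let $D=(n+1)!\,\Delta^{n+1}$.
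Then,
\begin{equation}\label{eq:formula}
\mu(P)=\max_{q\in[D]}\ \max_{y\in\{0,\ldots,q-1\}^n}\ \min_{z\in\{-D,\ldots,D\}^n}\ \max_{i\in[m]}\ \frac{a_i^\intercal(y-qz)}{q\,b_i},
\end{equation}
and evaluating the right hand side takes $\cO\big((\Delta n)^{(n+1)(2n+1)}\cdot m\big)$ arithmetic operations.
\end{theorem*}

The reason behind the formula is that a lattice point cannot distinguish the inequality $a_i^\intercal z\leq\gamma$ from $a_i^\intercal z\leq\lfloor\gamma\rfloor$.
This allows us to trade any point of $\R^n$ for one that has a small denominator and is covered no earlier (see Lemma~\ref{lem:rounding}).
Beyond this, the proof needs only Cramer's rule and the fact that a linear function on a polytope is maximized at a vertex.

\subsection*{Organization of the paper}

In Section~\ref{sect:review} we recall the earlier arguments and say what we borrow from them.
Section~\ref{sect:proof} contains the complete proof of the theorem.
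Section~\ref{sect:ip} is a supplement, in which we use Integer Programming to lower the exponent of $\Delta$ further, to $n+1$.

\section{A short review of earlier approaches}
\label{sect:review}

From now on, $P$, $\Delta$ and $D$ are as in the theorem above.
The result that we want to reprove has the same hypotheses, including $b_i>0$.

\begin{theorem}[{Cslovjecsek et al.~\cite[Thm.~3.4]{cmns}}]
\label{thm:cmns}
The number $\mu(P)$ can be computed from the data $a_i,b_i$ in time
\[
\cO\left((\Delta n)^{2n^2(n+2)}\cdot m^{n+2}\right).
\]
\end{theorem}

The proof in~\cite{cmns} studies \emph{last-covered} points, which are those that avoid the interiors of all the translates $\mu(P)P+z$, $z\in\Z^n$.
Its central step~\cite[Lem.~3.1]{cmns} is that for some such point $x$, the pair $(x,\mu(P))$ is the only solution of a system
\begin{equation}\label{eq:system}
a_{i_j}^\intercal(x-z_j)=t\,b_{i_j},\qquad j\in[n+1],
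\end{equation}
with $i_j\in[m]$ and $z_j\in\Z^n$.
To see this, one takes a last-covered point lying on as many facets of translates as possible, and excludes a rank defect by two perturbation arguments.
The $z_j$ are then confined to a box, with the help of a lattice simplex inscribed in a dilate of $P$.
The algorithm runs through all the systems~\eqref{eq:system}, discards the singular ones, solves the others, and tests whether each solution avoids the interiors of the translates of $tP$.

Alc\'antara, Criado \& Santos~\cite{acs} reprove the central step, using a similar extremal choice and Farkas' lemma.
From it they deduce, by Cramer's rule, a bound on the denominator of $\mu(P)$, on which they build an algorithm that searches for dyadic fundamental domains.

The argument closest to ours is Kannan's proof that $\mu(P)$ is a rational number of polynomial size~\cite[Prop.~(5.1)]{kannan1992}.
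From there we take the idea of passing to an optimal vertex of a linear program in the variables $(x,t)$.
Kannan's program is set up by listing the lattice points near a last-covered point and selecting a facet for each of them; a mixed-integer program in the same spirit appears in~\cite[Prop.~A.7]{css}.

We depart from these works in two ways.
First, we write down the linear program directly, with one constraint per facet, by the rounding step known from the cutting planes of Gomory and Chv\'atal~\cite{chvatal}.
This requires neither an extremal point nor a list of lattice points.
Second, we enumerate rational points instead of linear systems.
Every point gives a valid lower bound on $\mu(P)$, so the algorithm has no system to solve and no candidate to reject.

\section{Enter Arithmetic: A formula for the covering radius}
\label{sect:proof}

For $x\in\R^n$, we let
\[
g(x):=\max_{i\in[m]}\frac{a_i^\intercal x}{b_i}
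\qquad\text{and}\qquad
f(x):=\min_{z\in\Z^n}g(x-z).
\]
Since $P$ is bounded, we have $g(x)>0$ for $x\neq\zero$, and $\{x : g(x)\leq t\}=tP$ for $t\geq0$.
In particular, the minimum defining $f(x)$ is attained, and $f(x)$ is the least $t\geq0$ with $x\in tP+\Z^n$.
Following~\cite{acs}, we call it the \emph{covering time} of~$x$.
The function $f$ is $\Z^n$-periodic, and
\begin{equation}\label{eq:sup}
\mu(P)=\sup_{x\in\R^n}f(x).
\end{equation}

\begin{lemma}
\label{lem:rounding}
For every $p\in\R^n$, there are $q\in[D]$ and $x\in\frac1q\Z^n$ such that $f(x)\geq f(p)$.
\end{lemma}

\begin{proof}
Let $c_i:=\lfloor a_i^\intercal p-f(p)\,b_i\rfloor$, so that $(p,f(p))$ belongs to
\[
Q:=\left\{(x,t)\in\R^{n+1} : t\geq0\ \text{ and }\ a_i^\intercal x-t\,b_i\geq c_i\ \text{ for all } i\in[m]\right\}.
\]
This polyhedron is bounded: a vector $(u,s)$ in its recession cone satisfies $a_i^\intercal u\geq s\,b_i\geq0$ for all $i$, whence $g(-u)\leq0$, and so $u=\zero$ and $s=0$.

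\smallskip
\emph{Claim:} Every $(x,t)\in Q$ satisfies $f(x)\geq t$.
\smallskip

\noindent Let $z\in\Z^n$.
As $g(p-z)\geq f(p)$, there is an index $i$ with $a_i^\intercal z\leq a_i^\intercal p-f(p)\,b_i$.
The left hand side is an integer, and therefore
\[
a_i^\intercal z\ \leq\ c_i\ \leq\ a_i^\intercal x-t\,b_i.
\]
This gives $g(x-z)\geq t$ and proves the claim.

Now let $(x,t)$ be a vertex of $Q$ with largest $t$.
Then $f(x)\geq t\geq f(p)$.
Being a vertex, $(x,t)$ satisfies $n+1$ linearly independent constraints of $Q$ with equality, so that
\begin{equation}\label{eq:vertex}
M\begin{pmatrix}x\\t\end{pmatrix}\in\Z^{n+1}
\end{equation}
for an invertible matrix $M$ whose rows are among the $(a_i^\intercal,-b_i)$ and $(\zero^\intercal,1)$.
The integer $q:=|\det M|$ is at most $(n+1)!\,\Delta^{n+1}=D$, and $qx\in\Z^n$ by Cramer's rule.
\end{proof}

It remains to say where to look for the lattice point that covers $x$ first.
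As in~\cite{cmns}, we enclose $P$ in a box for this purpose.

\begin{lemma}
\label{lem:box}
Let $x\in[0,1)^n$.
Then $f(x)\leq n\Delta$, and every $z\in\Z^n$ with $g(x-z)=f(x)$ satisfies $\|z\|_\infty\leq D$.
\end{lemma}

\begin{proof}
We have $f(x)\leq g(x)\leq n\Delta$, and hence $x-z\in n\Delta P$.
By Cramer's rule, the coordinates of the vertices of $P$ are at most $n!\,\Delta^n$ in absolute value.
Thus, $\|z\|_\infty\leq 1+n\Delta\cdot n!\,\Delta^n\leq D$.
\end{proof}

The algorithm is now just the evaluation of~\eqref{eq:formula}.

\begin{algorithm}[H]
\caption{\gridsearch}
\begin{algorithmic}[1]
\STATE $\mu:=0$
\FOR{$q\in[D]$ and $y\in\{0,\ldots,q-1\}^n$}
\STATE $t:=\min\{g(y/q-z) : z\in\{-D,\ldots,D\}^n\}$
\STATE $\mu:=\max\{\mu,t\}$
\ENDFOR
\RETURN $\mu$
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prop:formula}
Formula~\eqref{eq:formula} holds, that is, \gridsearch{} outputs $\mu(P)$.
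\end{proposition}

\begin{proof}
By Lemma~\ref{lem:box}, the number computed in Line~3 is $f(y/q)$.
The points $y/q$ represent all the points of $\frac1q\Z^n$ modulo $\Z^n$.
By Lemma~\ref{lem:rounding} and periodicity, the largest of the values $f(y/q)$ is therefore the supremum in~\eqref{eq:sup}.
\end{proof}

As for the running time, at most $D\cdot D^n\cdot(3D)^n\cdot m$ fractions occur in~\eqref{eq:formula}.
Forming one of them and comparing it with another takes $\cO(n)$ arithmetic operations on integers, which makes $\cO((3D)^{2n+1}\cdot m)$ operations altogether.
For $n\geq3$ we have $3\,(n+1)!\leq n^{n+1}$, and thus $3D\leq(\Delta n)^{n+1}$.
For $n\leq2$ the factors that depend on $n$ alone are absolute constants.
This completes the proof of our main result:

\begin{theorem}
\label{thm:main}
Let $P=\{x\in\R^n : a_i^\intercal x\leq b_i,\ i\in[m]\}$ be a polytope, where the $a_i\in\Z^n$ and $b_i\in\Z_{>0}$ have entries of absolute value at most $\Delta$.
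Then, \gridsearch{} computes $\mu(P)$ with
\[
\cO\left((\Delta n)^{(n+1)(2n+1)}\cdot m\right)
\]
arithmetic operations.
\end{theorem}

This contains Theorem~\ref{thm:cmns} in every dimension, because
\[
2n^2(n+2)-(n+1)(2n+1)=(n-1)(2n^2+4n+1)\geq0.
\]
Arithmetic has unit cost in~\cite{cmns} as well, but the implication does not depend on this convention.
The integers that we compute with have $\cO(n\log(2\Delta n))$ bits, so each operation on them costs $\cO((\Delta n)^4)$ bit operations, whereas the two exponents differ by at least $17$ when $n\geq2$.
When $n=1$, the covering radius is simply the reciprocal of the length of $P$.

\begin{remark}
For rational $P$, rounding also gives the statement about~\eqref{eq:system}.
In the proof of Lemma~\ref{lem:rounding}, take $p$ with $f(p)=\mu(P)$, and round $a_i^\intercal p-f(p)\,b_i$ down to the next number of the form $c_i=a_i^\intercal z_i$ with $z_i\in\Z^n$.
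The proof goes through unchanged, and the chosen vertex satisfies $f(x)=t=\mu(P)>0$.
Hence $x$ is last-covered, and the $n+1$ equations determining the vertex all have the form $a_i^\intercal(x-z_i)=t\,b_i$.
\end{remark}

\section{A refinement via Integer Programming}
\label{sect:ip}

So far we have used~\eqref{eq:vertex} only to bound a denominator.
In fact, very few of the points $y/q$ satisfy a condition of this kind.
We can profit from this by computing their covering times with the following classical result.

\begin{theorem}[{Kannan~\cite{kannan1987}}]
\label{thm:ip}
Whether a rational system of linear inequalities in $n$ variables and of encoding length $L$ has an integer solution can be decided with $n^{\cO(n)}\cdot L^{\cO(1)}$ bit operations.
\end{theorem}

The enumeration below, by bases and their residue classes, is a standard device that goes back to Gomory~\cite{gomory} (see~\cite{berw} for a recent use on forall-exist statements).

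\begin{theorem}
\label{thm:linear}
For $P$ as in Theorem~\ref{thm:main}, the number $\mu(P)$ can be computed with
\[
(nm)^{\cO(n)}\cdot\Delta^{n+1}\cdot(1+\log\Delta)^{\cO(1)}
\]
bit operations.
\end{theorem}

\begin{proof}
There are at most $(m+1)^{n+1}$ possible matrices $M$ in~\eqref{eq:vertex}.
For each of them, $G_M:=M^{-1}\Z^{n+1}/\Z^{n+1}$ is a group of order $q=|\det M|\leq D$, whose elements we represent in $[0,1)^{n+1}$.
It is generated by the columns of $M^{-1}$, so a graph search from the origin lists it with $(n+1)q$ additions and look-ups in a search tree.
By the proof of Lemma~\ref{lem:rounding} and periodicity, $\mu(P)$ is the largest value of $f(x)$, taken over all $M$ and all $(x,s)\in G_M$.

For such a point we have $x\in\frac1q\Z^n$.
Thus $f(x)$ is an integer multiple of $1/(q\,b_1\cdots b_m)$, and it lies in $[0,n\Delta]$ by Lemma~\ref{lem:box}.
Moreover, $f(x)\leq t$ holds if and only if the system
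\[
a_i^\intercal(x-z)\leq t\,b_i,\qquad i\in[m],
\]
has a solution $z\in\Z^n$.
A binary search therefore finds $f(x)$ by calls to Theorem~\ref{thm:ip}, whose number and encoding lengths are polynomial in $n$, $m$ and $\log\Delta$.
Since at most $(m+1)^{n+1}D$ points are examined, the bound follows.
\end{proof}

\end{document}
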